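\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\fiint}{\fint\!\!\!\fint}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Higher integrability of very weak solutions for parabolic equations
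with variable exponents: a short proof by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adimurthi, Byun and Oh showed that very weak solutions of
$u_t-\dv\cA(x,t,\nabla u)=0$, with $p(x,t)$-growth and zero lateral boundary
values, have finite energy and satisfy a reverse H\"older inequality up to the
boundary. We give a short, self-contained proof in the whole range
$p>\frac{2n}{n+2}$. The key observation is that the $L^2$ projection onto the
set of $\la$-Lipschitz functions is a Lipschitz truncation. When it is applied
on each time slice, the time derivative contributes an exact derivative, so no
parabolic Lipschitz truncation is needed. We also obtain the endpoint exponent
in the estimate. The finiteness of the energy turns out to require neither
continuity of $p$ in time nor the bound $p>\frac{2n}{n+2}$.
\end{abstract}

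\tableofcontents

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{main}
\begin{cases}
u_t-\dv\cA(x,t,\nabla u)=0 & \text{in } \Om_T:=\Om\times(-T,T),\\
u=0 & \text{on } \partial\Om\times(-T,T),
\end{cases}
\end{equation}
whose model case is $\cA(x,t,\xi)=|\xi|^{p(x,t)-2}\xi$. The boundary of $\Om$
may be rough, and $\cA$ is only measurable in $(x,t)$.

A \emph{weak solution} has $|\nabla u|^{p(\cdot)}\in L^1$. The equation remains
meaningful if only $|\nabla u|^{p(\cdot)(1-\beta)}\in L^1$ for a small
$\beta>0$, and one then speaks of a \emph{very weak solution}. The question is
whether such a solution is in fact weak. The obstacle is that $u$ is not known
to be an admissible test function.

For elliptic problems the question was answered by Iwaniec and Sbordone
\cite{IS} and by Lewis \cite{Lew}, who tested with a Lipschitz truncation in the
spirit of Acerbi and Fusco \cite{AF}. Kinnunen and Lewis \cite{KL2}, following
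their work \cite{KL1} on weak solutions, settled the parabolic case with
constant exponent, and Adimurthi and Byun \cite{AB} extended it to the boundary.
Kim and Kinnunen \cite{KK} recently showed that the $L^2$ hypothesis in the
theorem of \cite{KL2} is redundant; they use that theorem as an ingredient. For
variable exponents, interior results are due to B\"ogelein and Li \cite{BL} when
$p\ge2$ and to Li \cite{Li} when $\frac{2n}{n+2}<p\le2$. Adimurthi, Byun and Oh
\cite{ABO} reached the boundary and allowed $p$ to cross the value $2$. Theirs
is the theorem that we reprove.

All the parabolic proofs known to us modify $u$ in space and time, by means of a
Whitney covering made of intrinsic cylinders; a streamlined form of this
construction is in \cite{DSSV}. One must then prove that the modified function
is Lipschitz and estimate the errors produced by its time derivative. This leads
to a reverse H\"older inequality on intrinsic cylinders, and a stopping time
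argument finishes the proof.

We test instead with the function $P_\la u(t)$ that is closest to $u(t)$ in
$L^2(\Om)$ among the $\la$-Lipschitz functions vanishing outside $\Om$. This
choice has two properties.
\begin{enumerate}
\item[(i)] The map $P_\la$ is the gradient of a non-negative convex functional
$\Phi_\la$, so that $\langle u_t,P_\la u\rangle=\frac{d}{dt}\Phi_\la(u)$ with no
error term (Lemma \ref{chain}).
\item[(ii)] Although $P_\la$ is nonlocal, $P_\la v=v$ wherever the maximal
function of $\nabla v$ is small compared with $\la$ (Lemma \ref{locality}).
\end{enumerate}
With these, the finiteness of the energy follows from one integration in $\la$,
as in the elliptic case. Once the energy is finite, the local estimate follows
from the ordinary Caccioppoli inequality on cylinders of a single size. The
proof uses no Whitney covering, partition of unity, stopping time or iteration
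lemma. Its only outside ingredients are textbook facts: projection onto convex
sets in a Hilbert space, basic properties of Sobolev functions including the
Sobolev--Poincar\'e inequality, and the $5r$-covering lemma for balls.

We are not aware of an earlier occurrence of (ii), or of the use of $P_\la$ as a
Lipschitz truncation. The other ideas have precedents. The functional $\Phi_\la$
comes from Moreau's theory \cite{Mor}, and (i) is a variant of the convex chain
rule in \cite{Bre}. The constraint $|\nabla w|\le\la$ is familiar from sandpile
models \cite{AEW}. The integration against a negative power of $\la$ is Lewis's
argument \cite{Lew}. Freezing a log-H\"older exponent on small balls is
standard; see \cite{DMS} for truncations and \cite{AMS,BD} for parabolic
estimates. That a bound on $u$ which is uniform in time can replace continuity
of the exponent in time was exploited for existence theory in \cite{BGS}. The
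weighted means in Section \ref{sec_cacc} go back to Giaquinta and Struwe
\cite{GS}, and the shape of the cylinders in Section \ref{sec_rh} is
DiBenedetto's scaling \cite{DiB}.

Section \ref{sec_prelim} lists the assumptions, Section \ref{sec_main} states
the theorem, and Section \ref{sec_lemmas} records two Poincar\'e inequalities.
The truncation is studied in Section \ref{sec_trunc}. In Section \ref{sec_cacc}
we show that the energy is finite and derive a Caccioppoli inequality. Section
\ref{sec_rh} contains the reverse H\"older inequality, and Section
\ref{sec_proof} completes the proof.

\section{Preliminaries}\label{sec_prelim}

The hypotheses below are those of \cite{ABO}.

\subsection{Structure of the domain}

The set $\Om\subset\RR^n$ is open and bounded, and for some $m_e\in(0,1]$,
\begin{equation}\label{density}
|B_r(y)\setminus\Om|\ge m_e|B_r(y)|\qquad\text{for all } y\in\partial\Om,\ r>0.
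\end{equation}

\subsection{Structure of the operator}

The Carath\'eodory function $\cA$ satisfies, for a.e.\ $z=(x,t)\in\Om_T$ and all
$\xi\in\RR^n$,
\begin{equation}\label{structure}
\cA(z,\xi)\cdot\xi\ge\La_0|\xi|^{p(z)}-h_1,\qquad
|\cA(z,\xi)|\le\La_1(1+|\xi|)^{p(z)-1},
\end{equation}
where $\La_0,\La_1>0$ and $h_1\in\RR$ are constants.

\subsection{Structure of the variable exponent}

Let $d_p(z_1,z_2):=\max\{|x_1-x_2|,|t_1-t_2|^{1/2}\}$. The exponent
$p:\RR^{n+1}\to[p^-,p^+]$ satisfies
$\max\{1,\frac{2n}{n+2}\}<p^-\le p^+<\infty$ and
\begin{equation}\label{logH}
|p(z_1)-p(z_2)|\le\frac{L}{\log(1/d_p(z_1,z_2))}
\qquad\text{whenever } 0<d_p(z_1,z_2)\le\tfrac12 .
\end{equation}
The same condition with the Euclidean distance implies \eqref{logH} with $2L$ in
place of $L$.

\subsection{Definition of very weak solution}

\begin{definition}\label{def_vw}
Let $0<\beta\le1/p^+$ with $p^-(1-\beta)\ge1$. A function $u\in L^2(\Om_T)$ is a
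\emph{very weak solution} of \eqref{main} if $u(t)\in W^{1,1}_0(\Om)$ for a.e.\
$t$, if $|\nabla u|^{p(\cdot)(1-\beta)}\in L^1(\Om_T)$, and if
$u_t=\dv\cA(z,\nabla u)$ in the sense of distributions in $\Om_T$.
\end{definition}

The solutions of \cite{ABO}, which are defined through Steklov averages, satisfy
this definition. We write $A:=\cA(z,\nabla u)$ and extend $u$ and $A$ by zero
outside $\Om$. Put
\[
G:=1+|\nabla u|,\qquad \nu:=2^{-p^+}\La_0,\qquad h:=\La_0+|h_1| .
\]
Then \eqref{structure} gives
\begin{equation}\label{AG}
A\cdot\nabla u\ge\nu G^{p}-h,\qquad |A|\le\La_1G^{p-1}
\qquad\text{a.e.\ in }\RR^n\times(-T,T).
\end{equation}
In particular $A\in L^1(\Om_T)$, because $p-1\le p(1-\beta)$.

Let $\Lip_0(\Om)$ be the space of Lipschitz functions on $\RR^n$ that vanish
outside $\Om$. Let $\cT\subset(-T,T)$ be the set of Lebesgue points of
$t\mapsto u(t)\in L^2(\Om)$; it has full measure. Then
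\begin{equation}\label{slices}
\int_\Om\big(u(t)-u(s)\big)\varphi\,dx
=-\int_s^t\!\!\int_\Om A\cdot\nabla\varphi\,dx\,d\tau
\qquad\text{for all } s,t\in\cT,\ \varphi\in\Lip_0(\Om).
\end{equation}
For $\varphi\in C_c^\infty(\Om)$, this follows by testing with $\varphi$ times an
approximation of the indicator of $(s,t)$. For general $\varphi$, mollify
$(|\varphi|-\ve)_+\operatorname{sgn}\varphi$ and use dominated convergence.

We say that $u$ has the \emph{initial datum} $u_0\in L^2(\Om)$ if $u(t)\to u_0$
in the sense of distributions as $t\downarrow-T$ in $\cT$. In that case we set
$u(-T):=u_0$ and add $-T$ to $\cT$. The identity \eqref{slices} remains true.

\subsection{Notation}

We write $Q_r(z_0):=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. For a ball $B$, the
concentric ball with $c$ times its radius is $cB$. Barred integrals and $(f)_B$
denote averages, and $\|\cdot\|_2$ is the norm of $L^2(\Om)$. Inside integrals,
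$p$ means $p(z)$. The \emph{data} are $n,p^\pm,L,\La_0,\La_1,m_e,h_1$. Unless
stated otherwise, $C$ depends only on the data; in particular it does not depend
on $\beta$ or $u$.

\section{Main theorem}\label{sec_main}

\begin{theorem}\label{thm}
Under the assumptions of Section \ref{sec_prelim}, there is
$\beta_0=\beta_0(n,p^\pm,L,\La_0,\La_1,m_e)\in(0,1)$ such that the following
holds for every $\beta\in(0,\beta_0)$ and every very weak solution $u$ of
\eqref{main}.
\begin{enumerate}
\item[\rm(a)] For every $s\in(-T,T)$ we have
$|\nabla u|^{p(\cdot)}\in L^1(\Om\times(s,T))$. If $u$ has an initial datum in
$L^2(\Om)$, then $|\nabla u|^{p(\cdot)}\in L^1(\Om_T)$.
\item[\rm(b)] Let $M\ge1$ satisfy
$\iint_{\Om_T}(1+|\nabla u|)^{p(z)(1-\beta)}dz\le M$. If $0<r\le1/M$ and
$Q_{2r}(z_0)\subset\RR^n\times(-T,T)$, then
\begin{equation}\label{estimate}
\fiint_{Q_r(z_0)}|\nabla u|^{p(z)}dz\le
C\left[\left(\fiint_{Q_{2r}(z_0)}|\nabla u|^{p(z)(1-\beta)}dz
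\right)^{1+\frac{\beta}{\vartheta}}+1\right],
\end{equation}
where
\[
\vartheta:=-\frac{n}{p(z_0)}+\frac{(n+2)d_0}{2}-\beta>0,\qquad
d_0:=\min\Big\{1,\frac{2}{p(z_0)}\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 3.1]{ABO} the estimate is stated for
$z_0\in\partial\Om\times(-T,T)$, with a bound $M$ that also controls $u$. There
$d_0$ is replaced by a number $d<d_0$ for which $\vartheta$ is still positive.
Lowering $d$ raises the exponent in \eqref{estimate}. Since $X^a\le1+X^b$ for
$X\ge0$ and $0<a\le b$, that version follows from ours. The constant $h_1$ is
regarded as fixed in \cite{ABO} and is not listed among the dependencies.
\end{remark}

\begin{remark}
The integrability in \cite[Theorem 3.1]{ABO} is written on
$\overline\Om\times(-T,T)$. It has to be read either locally in time or with an
initial condition (Section 5 of \cite{ABO} refers to zero values on the
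parabolic boundary). Part (a) covers both readings. Some such proviso is
necessary. On $\Om=(0,\pi)$, the solution
$u=\sum_{j\ge1}j^{-1/2}e^{-j^2(t+T)}\sin jx$ of the heat equation belongs to
$L^2(\Om_T)$, and $\|u_x(t)\|_2^2$ is comparable to $(t+T)^{-1}$ near $t=-T$.
Hence $u_x\in L^q(\Om_T)$ for every $q<2$, but not for $q=2$.
\end{remark}

\begin{remark}
The proof of (a) uses only that $p$ is measurable, that $1<p^-\le p^+<\infty$,
and that \eqref{logH} holds for $t_1=t_2$. In (b), the cylinder may lie in the
interior or meet the lateral boundary. We use the boundary condition in
\eqref{main} throughout, and we do not discuss local solutions without one.
\end{remark}

\section{Some useful lemmas}\label{sec_lemmas}

Both lemmas of this section are standard.

\begin{lemma}\label{poincare}
If $x_0$ is a Lebesgue point of $v\in W^{1,1}(\RR^n)$, then
\[
\fint_{B_r(x_0)}|v-v(x_0)|\,dx\le
C(n)\,r\sup_{0<\rho\le r}\fint_{B_\rho(x_0)}|\nabla v|\,dx .
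\]
\end{lemma}

\begin{proof}
Let $N$ be the supremum and $B^j:=B_{2^{-j}r}(x_0)$. By Poincar\'e's inequality,
both $\fint_{B^j}|v-(v)_{B^j}|$ and $|(v)_{B^{j+1}}-(v)_{B^j}|$ are at most
$C2^{-j}rN$. Sum over $j\ge0$ and use $(v)_{B^j}\to v(x_0)$.
\end{proof}

\begin{lemma}\label{GN}
Let $1\le q\le p^+$ and $0\le\alpha\le\min\{\frac12,\frac qn\}$. Let $B$ be a
ball of radius $\ell$, and let $f\in W^{1,1}(2B)\cap L^2(2B)$ with
$|\nabla f|\in L^q(2B)$. Let $\mu\le c_0/|B|$ be a probability density on $2B$,
and put $U:=|f-\int_{2B}f\mu\,dx|/\ell$. Then, for every measurable
$\omega:B\to[0,1]$,
\[
\fint_B\omega^{1/2}U^{q+2\alpha}\,dx\le
C(n,p^+,c_0)\left(\fint_B\omega U^2\,dx\right)^{\alpha}
\fint_{2B}|\nabla f|^q\,dx .
\]
\end{lemma}

\begin{proof}
The exponent $\bar q:=q/(1-\alpha)$ satisfies $q\le\bar q\le2p^+$ and
$\frac1{\bar q}\ge\frac1q-\frac1n$. The Sobolev--Poincar\'e inequality therefore
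gives
\[
\left(\fint_{2B}|f-(f)_{2B}|^{\bar q}dx\right)^{1/\bar q}\le
C(n,p^+)\,\ell\left(\fint_{2B}|\nabla f|^q dx\right)^{1/q}.
\]
As $|\int f\mu-(f)_{2B}|\le2^nc_0\fint_{2B}|f-(f)_{2B}|$, we obtain
$(\fint_BU^{\bar q})^{1-\alpha}\le C\fint_{2B}|\nabla f|^q$. Now note that
$\omega^{1/2}U^{q+2\alpha}\le(\omega U^2)^\alpha(U^{\bar q})^{1-\alpha}$ and
apply H\"older's inequality.
\end{proof}

\section{Method of Lipschitz truncation}\label{sec_trunc}

For $\la>0$, the set
\[
K_\la:=\{w\in\Lip_0(\Om):|w(x)-w(y)|\le\la|x-y|\text{ for all }x,y\in\RR^n\}
\]
is closed and convex in $L^2(\Om)$, and its elements satisfy
$|w|\le\la\diam\Om$. Let $P_\la:L^2(\Om)\to K_\la$ be the nearest point
projection. It is a contraction of $L^2(\Om)$, and $w=P_\la v$ satisfies
\begin{equation}\label{VI}
\int_\Om(v-w)(\tilde w-w)\,dx\le0\qquad\text{for all }\tilde w\in K_\la .
\end{equation}
Define
\begin{equation}\label{Phi}
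\Phi_\la(v):=\max_{w\in K_\la}\int_\Om\Big(vw-\frac12w^2\Big)dx
=\frac12\|v\|_2^2-\frac12\|v-P_\la v\|_2^2 .
\end{equation}
The maximum is attained at $P_\la v$. Since $0\in K_\la$ and
$\bigcup_\la K_\la$ is dense in $L^2(\Om)$,
\begin{equation}\label{Phi_bounds}
0\le\Phi_\la(v)\le\tfrac12\|v\|_2^2,\qquad
\lim_{\la\to\infty}\Phi_\la(v)=\tfrac12\|v\|_2^2 .
\end{equation}

\subsection{The set on which the function is changed}

In this subsection $v\in L^2(\Om)\cap W_0^{1,1}(\Om)$ is a function of $x$ only.
We extend it by zero, so that $v\in W^{1,1}(\RR^n)$. The next lemma is the heart
of the paper.

\begin{lemma}\label{locality}
There is $\delta=\delta(n,m_e)\in(0,1)$ with the following property. Let
$w=P_\la v$ and $\|w\|_\infty<\la\rho$. If $x_0\in\Om$ is a Lebesgue point of $v$
and
\[
\fint_{B_r(x_0)}|\nabla v|\,dx\le2\delta\la\qquad\text{for all }0<r\le12\rho,
\]
then $w(x_0)=v(x_0)$.
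\end{lemma}

\begin{proof}
Since $P_\la(\pm v)=\pm\la P_1(v/\la)$, it suffices to take $\la=1$ and $x_0=0$
and to rule out $w(0)>v(0)$. Suppose that this inequality holds, and fix a number
$a$ with $\max\{v(0),-\rho\}<a<w(0)$.

\medskip\noindent\textbf{Choice of the scale.}
The closed set $\{x:w(x)\ge a+|x|/2\}$ contains a neighbourhood of $0$. It lies
in $B_{4\rho}$, because $w-a<2\rho$. Let $x_1$ be a point of this set farthest
from $0$, and put $R:=|x_1|\in(0,4\rho)$. By Lemma \ref{poincare},
\begin{equation}\label{small}
\int_{B_{3R}}|v-v(0)|\,dx\le C(n)\,\delta R^{n+1}.
\end{equation}

\noindent\textbf{Construction of a competitor.}
Define
\[
\psi(x):=a+\max\{R/4,\,|x|-R\},\qquad\varphi:=(w-\psi)_+ .
\]
For $|x|\ge2R$ we have $\psi(x)\ge a+|x|/2>w(x)$, so $\varphi(x)=0$. Moreover,
$\varphi$ is $2$-Lipschitz and $\varphi(x_1)\ge R/4$. Consequently
\begin{equation}\label{bump}
0\le\varphi\le4R\quad\text{in }\RR^n,\qquad
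\varphi\ge R/8\quad\text{in }B_{R/16}(x_1).
\end{equation}
We claim that $\varphi=0$ outside $\Om$. This is clear if $B_{2R}\subset\Om$.
Otherwise $B_{2R}$ contains a point $y\in\partial\Om$, and $v$ vanishes on
$B_R(y)\setminus\Om\subset B_{3R}$. Then \eqref{density} and \eqref{small} give
$m_e|B_R|\,|v(0)|\le C(n)\delta R^{n+1}$. For small $\delta$ this means
$|v(0)|\le R/4$. Hence $\psi\ge0$, and $\varphi$ vanishes wherever $w$ does. The
claim follows, and it shows that $w-\varphi=\min\{w,\psi\}$ belongs to $K_1$.

\medskip\noindent\textbf{The contradiction.}
Taking $\tilde w=w-\varphi$ in \eqref{VI} gives $\int w\varphi\le\int v\varphi$.
Where $\varphi>0$ we have $w=\psi+\varphi\ge v(0)+\varphi$. Therefore, by
\eqref{bump} and \eqref{small},
\[
c(n)R^{n+2}\le\int_{\RR^n}\varphi^2\,dx
\le\int_{\RR^n}\big(v-v(0)\big)\varphi\,dx\le C(n)\,\delta R^{n+2},
\]
with $c(n)>0$. This is impossible if $\delta$ is small.
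\end{proof}

From now on $\delta$ is fixed. Under a weak bound on $v$, only very small balls
matter in Lemma \ref{locality}, and on these the exponent is effectively
constant.

\begin{lemma}\label{badset}
Suppose that $|\int_\Om v\varphi\,dx|\le H$ for all $\varphi\in K_1$. There is
$\la_0=\la_0(n,H)\ge1$ such that, for all $\la\ge\la_0$ and all $t$,
\[
\int_{\{P_\la v\ne v\}}\la^{p(x,t)}\,dx\le
C(n,m_e,L)\int_{\{|\nabla v|>\delta\la\}}\la^{p(x,t)-1}|\nabla v|\,dx .
\]
\end{lemma}

\begin{proof}
Let $w=P_\la v$ and $b=\|w\|_\infty$. Then $|w|\ge b/2$ on a ball of radius
$b/(2\la)$. Using \eqref{VI} with $\tilde w=0$, we get
\[
c(n)\,b^{n+2}\la^{-n}\le\int_\Om w^2\,dx\le\int_\Om vw\,dx\le H\la ,
\]
that is, $b/\la\le C(n)(H/\la)^{1/(n+2)}$. Put $r_\la:=\la^{-1/(n+3)}$. If
$\la_0$ is large enough, then $12b/\la<r_\la\le\frac1{100}$ for all
$\la\ge\la_0$.

Apply Lemma \ref{locality} with $\rho=r_\la/12$. Almost every point of
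$\{w\ne v\}$ is then the centre of a ball $B$ of radius at most $r_\la$ with
$\int_B|\nabla v|>2\delta\la|B|$. For such a ball,
\begin{equation}\label{ball}
\delta\la|B|\le\int_{B\cap\{|\nabla v|>\delta\la\}}|\nabla v|\,dx .
\end{equation}
The diameter of $5B$ is at most $10r_\la\le r_\la^{1/2}$. By \eqref{logH}, the
oscillation of $p(\cdot,t)$ on $5B$ is at most $2(n+3)L/\log\la$. Thus
$\la^{p(\cdot,t)}$ varies on $5B$ by at most the factor $e^{2(n+3)L}$, and
\eqref{ball} yields
\[
\int_{5B}\la^{p(x,t)}\,dx\le
C\int_{B\cap\{|\nabla v|>\delta\la\}}\la^{p(x,t)-1}|\nabla v|\,dx .
\]
By the $5r$-covering lemma, there are countably many disjoint balls $B$ of this
kind such that the balls $5B$ cover $\{w\ne v\}$ up to a null set. Summing over
them proves the lemma.
\end{proof}

\subsection{Crucial estimates for the test function}

Let $u$ be a very weak solution and fix $\phi\in C^1(\RR^n)$. Set
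\[
v:=\phi u,\qquad w_\la(t):=P_\la v(t),\qquad
\cO_\la:=\{z\in\Om_T:w_\la(z)\ne v(z)\}.
\]
The function $w_\la$ is measurable because $P_\la$ is continuous. Gradients of
Sobolev functions agree a.e.\ where the functions do, so $\nabla w_\la=\nabla v$
a.e.\ outside $\cO_\la$. There is also a constant $c_\phi$, depending on $\phi$
and $\Om$, such that $|\nabla(\phi w)|\le c_\phi\la$ for all $w\in K_\la$.

\begin{lemma}\label{chain}
Let $s<t$ belong to $\cT$, and let $D:=\Om\times(s,t)$. For every $\la>0$,
\begin{equation}\label{chain_eq}
\Phi_\la(v(t))-\Phi_\la(v(s))=-\iint_DA\cdot\nabla(\phi w_\la)\,dz .
\end{equation}
Moreover, there is $\la_0\ge1$, depending on $u$ and $\phi$ but not on $s,t$,
such that for $\la\ge\la_0$,
\begin{equation}\label{bad_eq}
\iint_{D\cap\cO_\la}\la^{p}\,dz\le
C(n,m_e,L)\iint_{D\cap\{|\nabla v|>\delta\la\}}\la^{p-1}|\nabla v|\,dz .
\end{equation}
\end{lemma}

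\begin{proof}
\textbf{Proof of \eqref{chain_eq}.}
Put $e(t):=\Phi_\la(v(t))$, and let $s,t\in\cT$ be in either order. The function
$w_\la(s)$ is a competitor in \eqref{Phi} for $v(t)$ and the maximiser for
$v(s)$. Hence, by \eqref{slices},
\begin{equation}\label{subgrad}
e(t)-e(s)\ge\int_\Om\big(v(t)-v(s)\big)w_\la(s)\,dx
=-\int_s^t\!\!\int_\Om A(\tau)\cdot\nabla\big(\phi w_\la(s)\big)\,dx\,d\tau .
\end{equation}
Exchanging $s$ and $t$ gives
$|e(t)-e(s)|\le c_\phi\la\,\big|\int_s^t\|A(\tau)\|_{L^1}d\tau\big|$. So $e$
extends to an absolutely continuous function on $[-T,T]$.

Almost every $s\in\cT$ is both a point of differentiability of $e$ and a
Lebesgue point of $\tau\mapsto A(\tau)\in L^1(\Om)$. For such $s$, divide
\eqref{subgrad} by $t-s$ and let $t\to s$ from each side. This gives
$e'(s)=-\int_\Om A(s)\cdot\nabla(\phi w_\la(s))\,dx$, and \eqref{chain_eq}
follows by integration.

\medskip\noindent\textbf{Proof of \eqref{bad_eq}.}
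Fix $s_0\in\cT$. For all $\tau\in\cT$ and $\varphi\in K_1$, \eqref{slices} gives
\[
\Big|\int_\Om v(\tau)\varphi\,dx\Big|\le
\|v(s_0)\|_{L^1(\Om)}\diam\Om+c_\phi\|A\|_{L^1(\Om_T)}=:H .
\]
Thus Lemma \ref{badset} applies on almost every time slice with the same
$\la_0$. Integrate it in time.
\end{proof}

\section{Caccioppoli type inequality}\label{sec_cacc}

\subsection{Finiteness of the energy}

\begin{proposition}\label{finite}
There is $\gamma=\gamma(n,p^\pm,L,\La_0,\La_1,m_e)\in(0,1)$ such that, if
$\beta p^+\le\gamma$, every very weak solution satisfies
\[
\iint_{\Om\times(s,T)}G^{p}\,dz\le
\frac1\nu\Big(\|u(s)\|_2^2+2h|\Om_T|\Big)=:2E\qquad\text{for all }s\in\cT .
\]
\end{proposition}

\begin{proof}
Take $\phi\equiv1$ in Lemma \ref{chain}. All integrals below are over subsets of
$\Om\times(s,T)$. Letting $t\uparrow T$ in \eqref{chain_eq} and using
\eqref{Phi_bounds}, we get
\begin{equation}\label{tested}
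\iint A\cdot\nabla w_\la\,dz\le\frac12\|u(s)\|_2^2 .
\end{equation}

\noindent\textbf{Estimate at a fixed level.}
By \eqref{AG}, we have $A\cdot\nabla w_\la\ge\nu G^p-h$ outside $\cO_\la$, and
$A\cdot\nabla w_\la\ge-\La_1\la G^{p-1}$ on $\cO_\la$. Distinguishing $G\le\la$
from $G>\la$ on $\cO_\la$, we find that a.e.
\[
\nu G^p\chi_{\{G\le\la\}}\le A\cdot\nabla w_\la+h
+(\nu+\La_1)\la^p\chi_{\cO_\la}+\La_1\la G^{p-1}\chi_{\{G>\la\}} .
\]
Integrate this, and use \eqref{tested} and \eqref{bad_eq}. Put
$\sigma:=\min\{1,p^--1\}$. Where $G>\delta\la$, both $\la^{p-1}G$ and
$\la G^{p-1}$ are at most $\delta^{-p^+}\la^\sigma G^{p-\sigma}$. Hence, for all
$\la\ge\la_0$,
\begin{equation}\label{level}
\iint_{\{G\le\la\}}G^p\,dz\le
E+C_1\iint_{\{G>\delta\la\}}\la^\sigma G^{p-\sigma}\,dz ,
\end{equation}
with $C_1=C_1(n,p^\pm,L,\La_0,\La_1,m_e)\ge1$.

\medskip\noindent\textbf{Integration over the levels.}
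Set $\gamma:=\sigma\delta^\sigma/(4C_1)\le\sigma/2$. For $N\ge\la_0$, define
\[
X_N:=\iint G^p\min\{1,(N/G)^\gamma\}\,dz .
\]
This is finite, because $G^{p-\gamma}\le G^{p(1-\beta)}$. Multiply \eqref{level}
by $\gamma N^\gamma\la^{-1-\gamma}$, which has integral $1$ over $(N,\infty)$,
and integrate over that interval. By Fubini's theorem,
\begin{align*}
X_N&\le E+C_1\gamma N^\gamma\iint_{\{G>\delta N\}}G^{p-\sigma}
\int_0^{G/\delta}\la^{\sigma-\gamma-1}\,d\la\,dz\\
&=E+\frac{C_1\gamma}{(\sigma-\gamma)\delta^\sigma}
\iint_{\{G>\delta N\}}G^p\Big(\frac{\delta N}{G}\Big)^{\gamma}dz
\le E+\frac12X_N .
\end{align*}
So $X_N\le2E$. Let $N\to\infty$ and use monotone convergence.
\end{proof}

For the rest of the paper we assume $\beta p^+\le\gamma$. We can now justify
testing with $u$ itself.

\begin{lemma}\label{identity}
Let $\phi\in C^1(\RR^n)$, let $s<t$ belong to $\cT$, and let
$D:=\Om\times(s,t)$. If $|u\nabla\phi|^{p(\cdot)}\in L^1(D)$, then
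\[
\frac12\|\phi u(t)\|_2^2-\frac12\|\phi u(s)\|_2^2
=-\iint_DA\cdot\nabla(\phi^2u)\,dz .
\]
In particular, $u\in L^\infty(s,T;L^2(\Om))$ for every $s>-T$.
\end{lemma}

\begin{proof}
Let $v=\phi u$. By Proposition \ref{finite} and the hypothesis, $G^p$,
$|\nabla v|^p$ and $|\nabla(\phi v)|^p$ are integrable on $D$. By \eqref{bad_eq},
\[
|D\cap\cO_\la|\le\iint_{D\cap\cO_\la}\la^p\,dz\le
C\iint_{D\cap\{|\nabla v|>\delta\la\}}|\nabla v|^p\,dz\longrightarrow0
\qquad\text{as }\la\to\infty .
\]
Since $\nabla(\phi w_\la)=\nabla(\phi v)$ a.e.\ outside $\cO_\la$, Young's
inequality gives
\[
\iint_D|A|\,|\nabla(\phi w_\la)-\nabla(\phi v)|\,dz\le
C\iint_{D\cap\cO_\la}\big(G^p+|\nabla(\phi v)|^p+(c_\phi\la)^p\big)dz
\longrightarrow0 .
\]
The identity now follows from \eqref{chain_eq} and \eqref{Phi_bounds}. For the
last assertion, take $\phi\equiv1$.
\end{proof}

\subsection{The local inequality}\label{sub_local}

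Fix $Q_{2r}=Q_{2r}(z_0)\subset\RR^n\times(-T,T)$, and let $p_1$ and $p_2$ be the
infimum and supremum of $p$ on $Q_{2r}$. For $\theta\in(0,1]$ and
$y\in B_r(x_0)$, put
\[
\ell:=\tfrac12\theta^{1/2}r,\qquad B:=B_\ell(y),\qquad
I:=(t_0-2r^2,t_0+r^2),
\]
so that $2B\times I\subset Q_{2r}$. Choose $\eta\in C_c^\infty(B)$ with
$0\le\eta\le1$, with $\eta=1$ on $\frac12B$, and with $|\nabla\eta|\le4/\ell$.
For $t\in I$, let $\zeta(t):=\min\{1,(t-t_0+2r^2)/r^2\}$. Finally, put
\[
k:=2\max\{2,p^+\},\qquad\omega:=(\eta\zeta)^k .
\]

We subtract a mean value $a(t):=\int_{2B}u(t)\mu\,dx$, where
\[
\mu:=\frac{\eta^k}{\int\eta^k\,dx}\quad\text{if }B\subset\Om,\qquad\quad
\mu:=\frac{\chi_{2B\setminus\Om}}{|2B\setminus\Om|}\quad\text{otherwise}.
\]
In the second case $a\equiv0$. In that case we also have
$|2B\setminus\Om|\ge m_e|B|$, since either $B$ is disjoint from $\Om$, or $B$
contains a point of $\partial\Om$ and \eqref{density} applies. In both cases,
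therefore, $\mu\le2^nm_e^{-1}/|B|$, as Lemma \ref{GN} requires. Write
\[
U:=\frac{|u-a(t)|}{\ell},\qquad S:=\esssup_{t\in I}\fint_B\omega U^2\,dx .
\]
Since $t_0-2r^2>-T$, Lemma \ref{identity} shows that $a(t)$ and $\fint_BU^2\,dx$
are essentially bounded on $I$. In particular $S<\infty$.

\begin{lemma}\label{cacc}
If $u\in L^{p_2}(B\times I)$, then
\[
\theta S+\fiint_{B\times I}\omega G^p\,dz\le
C\fiint_{B\times I}\Big(1+\omega^{1/2}\big(U^{p_2}+\theta U^2\big)\Big)dz .
\]
\end{lemma}

\begin{proof}
Let $Y(t):=\frac12\int_B\eta^k|u-a|^2dx$. We claim that, after modification on a
null set, $Y$ is absolutely continuous on $I$ and
\begin{equation}\label{Y}
Y'=-\int_BA\cdot\nabla\big(\eta^k(u-a)\big)\,dx .
\end{equation}
If $B\not\subset\Om$, this is Lemma \ref{identity} with $\phi=\eta^{k/2}$. If
$B\subset\Om$, then $Y=\frac12\int\eta^ku^2-\frac12a^2\int\eta^k$. The same lemma
handles the first term. For the second, \eqref{slices} shows that $a$ is
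absolutely continuous with $a'\int\eta^k=-\int A\cdot\nabla\eta^k$. This proves
\eqref{Y}.

Multiply \eqref{Y} by $\zeta^k$ and integrate over $I_\tau:=(t_0-2r^2,\tau)$. By
\eqref{AG}, for a.e.\ $\tau\in I$,
\[
\frac{\ell^2}{2}\int_{B\times\{\tau\}}\omega U^2\,dx
+\nu\iint_{B\times I_\tau}\omega G^p\,dz\le
\iint_{B\times I_\tau}\Big(h+k(\eta\zeta)^{k-1}
\big(\theta U^2+4\La_1G^{p-1}U\big)\Big)dz .
\]
Young's inequality gives
\[
4k\La_1(\eta\zeta)^{k-1}G^{p-1}U\le\frac\nu2\,\omega G^p+C(\eta\zeta)^{k-p}U^p ,
\]
and we absorb the first term. We have
$(\eta\zeta)^{k-1}\le(\eta\zeta)^{k-p}\le\omega^{1/2}$ and $U^p\le1+U^{p_2}$. It
remains to take the supremum over $\tau$ and divide by $|B\times I|=3r^2|B|$.
\end{proof}

\section{Reverse H\"older type inequality}\label{sec_rh}

For $b\ge p^-$, define
\[
\kappa(b):=\min\Big\{2,\frac{n+2}{2}\,b-n\Big\},\qquad\text{and put}\qquad
\ve_0:=\min\Big\{\frac1n,\frac{\kappa(p^-)}{2}\Big\}.
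\]
The function $\kappa$ is non-decreasing. It is positive because
$p^->\frac{2n}{n+2}$.

\begin{lemma}\label{RH}
Let $Q_{2r}$, $p_1$ and $p_2$ be as in Subsection \ref{sub_local}. Put
$q:=p_1(1-\beta)$ and $\ve:=p_2-q$. If $q\ge\max\{1,\frac{2n}{n+2}\}$ and
$\ve\le\ve_0$, then
\[
\fiint_{Q_r}G^p\,dz\le
C\left(\fiint_{Q_{2r}}G^q\,dz\right)^{1+\frac{\ve}{\kappa(p_2)-\ve}} .
\]
\end{lemma}

\begin{proof}
\textbf{Choice of the parameters.}
Let $m:=\max\{2,p_2\}$ and $\alpha:=(m-q)/2$. If $p_2\ge2$, then $\alpha=\ve/2$.
If $p_2<2$, then $\alpha=1-q/2$. In both cases the hypotheses give
$0\le\alpha\le\min\{\frac12,\frac qn\}$, and a direct computation gives
\begin{equation}\label{exponents}
\kappa(p_2)-\ve+\frac n2(m-p_2)=2-2\alpha .
\end{equation}
Define $\la\ge1$ and $\theta\in(0,1]$ by
\[
\la^{\kappa(p_2)-\ve}:=\fiint_{Q_{2r}}G^q\,dz,\qquad\theta:=\la^{p_2-m}.
\]
Take any $y\in B_r(x_0)$, and use the notation of Subsection \ref{sub_local}
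with this $\theta$. Let $J:=\fiint_{2B\times I}G^q\,dz$. By \eqref{exponents},
\begin{equation}\label{J}
1\le J\le C\theta^{-n/2}\fiint_{Q_{2r}}G^q\,dz=C\la^{2-2\alpha}.
\end{equation}

\noindent\textbf{Estimate on one cylinder.}
Apply Lemma \ref{GN} on each time slice and integrate over $I$. With the weight
$1$, it shows that $U\in L^m(B\times I)$. Hence $u\in L^{p_2}(B\times I)$, and
Lemma \ref{cacc} is available. With the weight $1$ and $0$ in place of $\alpha$,
and then with the weight $\omega$, it gives
\[
\fiint_{B\times I}U^q\,dz\le CJ,\qquad
\fiint_{B\times I}\omega^{1/2}U^m\,dz\le CS^\alpha J .
\]
Distinguishing $U\le\la$ from $U>\la$, we have
$U^{p_2}\le\la^\ve U^q+\theta U^m$. Also $\theta U^2\le1+\theta U^m$. Lemma
\ref{cacc} and Young's inequality therefore yield
\[
\theta S+\fiint_{B\times I}\omega G^p\,dz\le C\la^\ve J+C\theta S^\alpha J
\le C\la^\ve J+\theta S+C\theta J^{1+\frac{\alpha}{1-\alpha}} .
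\]
By \eqref{J}, $\theta J^{\alpha/(1-\alpha)}\le C\la^{p_2-m+2\alpha}=C\la^\ve$.
Cancelling the finite term $\theta S$, we obtain
\begin{equation}\label{one}
\iint_{\frac12B\times(t_0-r^2,t_0+r^2)}G^p\,dz\le
C\la^\ve\iint_{2B\times I}G^q\,dz .
\end{equation}

\noindent\textbf{Summation.}
Let $y$ run through a maximal $\ell/2$-separated subset of $B_r(x_0)$. The balls
$\frac12B$ cover $B_r(x_0)$, and the balls $2B$ overlap at most $C(n)$ times.
Summing \eqref{one} gives
$\iint_{Q_r}G^p\,dz\le C\la^\ve\iint_{Q_{2r}}G^q\,dz$. By the definition of
$\la$, this is the assertion.
\end{proof}

\section{Proof of main theorem}\label{sec_proof}

Choose $\beta_0>0$ and $r_*\in(0,\frac18]$ so that
\[
\beta_0p^+\le\min\Big\{\gamma,\frac{\ve_0}{2}\Big\},\qquad
p^-(1-\beta_0)\ge\max\Big\{1,\frac{2n}{n+2}\Big\},\qquad
\frac{L}{\log(1/(4r_*))}\le\frac{\ve_0}{2}.
\]
Part (a) follows from Proposition \ref{finite}, since $\cT$ has full measure and
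contains $-T$ when $u$ has an initial datum in $L^2(\Om)$.

For part (b), write $p_0:=p(z_0)$. Considering $p_0\le2$ and $p_0\ge2$
separately, we see that $\vartheta=\kappa(p_0)/p_0-\beta$. Since
$\beta p_0\le\kappa(p_0)/2$, we have $\vartheta>0$ and
\[
\frac\beta\vartheta=\frac{\beta p_0}{\kappa(p_0)-\beta p_0}\le1 .
\]
Put $X:=\fiint_{Q_{2r}}G^{p(1-\beta)}dz$. As $G=1$ outside $\Om$ and
$1\le M\le1/r$,
\begin{equation}\label{X}
1\le X\le1+\frac{M}{|Q_{2r}|}\le C(n)\,r^{-n-3}.
\end{equation}
Because $X\le C\big(1+\fiint_{Q_{2r}}|\nabla u|^{p(1-\beta)}dz\big)$, it suffices
to prove
\begin{equation}\label{goal}
\fiint_{Q_r}G^p\,dz\le CX^{1+\beta/\vartheta}.
\end{equation}

\medskip\noindent\textbf{Case $r\le r_*$.}
By \eqref{logH}, $p_2-p_1\le L/\log(1/(4r))\le\ve_0/2$. Hence
$\ve=p_2-p_1+\beta p_1\le\ve_0$, and Lemma \ref{RH} applies. Together with
\eqref{X}, the same bound on $p_2-p_1$ gives $X^{p_2-p_1}\le C$.

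Next, $0\le\ve-\beta p_0\le p_2-p_1$. On $[0,\ve_0]$, the derivative of
$x\mapsto x/(\kappa(p_0)-x)$ is at most $4/\kappa(p^-)$. Thus
\[
\frac{\ve}{\kappa(p_2)-\ve}\le\frac{\ve}{\kappa(p_0)-\ve}
\le\frac\beta\vartheta+\frac{4(p_2-p_1)}{\kappa(p^-)} .
\]
Since $G^q\le G^{p(1-\beta)}$ on $Q_{2r}$, Lemma \ref{RH} gives
\[
\fiint_{Q_r}G^p\,dz\le
CX^{1+\beta/\vartheta}\big(X^{p_2-p_1}\big)^{4/\kappa(p^-)}
\le CX^{1+\beta/\vartheta}.
\]

\medskip\noindent\textbf{Case $r_*<r\le1/M$.}
Here $r\le1$, so $Q_r$ is covered by at most $C$ cylinders $Q_{r_*/2}(z_i)$ with
$z_i\in Q_r$. Their doubles $Q_{r_*}(z_i)$ lie in $Q_{2r}$. Apply the first case
and \eqref{X} to each of them, with the radius $r_*/2\le1/M$. This bounds each
integral $\iint_{Q_{r_*/2}(z_i)}G^p\,dz$ by a constant depending only on the
data. Hence the left-hand side of \eqref{goal} is at most $C$, and \eqref{goal}
follows from $X\ge1$.

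This proves Theorem \ref{thm}.\qed

\end{document}
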